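\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{\indent \rm {\it Remark}}
\newenvironment{proof}{\par{\it Proof.}}{{\it Q.E.D.}\par\vskip3pt}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\covol}{\mathop{\mathrm{covol}}}
\newcommand{\rk}{\mathop{\mathrm{rk}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Bounds for $\lambda$-Invariants of Cyclotomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\lambda$-invariant of a Kubota--Leopoldt $p$-adic $L$-function of tame
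conductor $d$ is shown to be less than $(120\,d\log^2 4p)^{\varphi(p-1)}$.
The bounds of Rosenberg and Angl\`es have a power of $p$ in place of
$\log^2 4p$. The proof places the Teichm\"uller multiples modulo $p^k$ in a
Euclidean lattice and applies the reverse Minkowski theorem to its dual.
We deduce a bound for the $p$-ranks of all class groups in a cyclotomic tower.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. Let $\theta$ be a non-trivial even primitive Dirichlet
character with values in $\bar\Q_p$, of conductor $d$ or $dp$, where $p\nmid d$.
The function $L_p(s,\theta)$ is given by a power series $f(T,\theta)$ with
integral coefficients. We write $\lambda(\theta)$ for the order of vanishing at
$T=0$ of its reduction modulo the maximal ideal. The following estimate is due
to Angl\`es [An08, Theorem 4.5].
\smallskip

\noindent{\bf Theorem A.} {\it With $\varphi$ denoting Euler's function,
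\[
\lambda(\theta)<\Big(\frac{p-1}{2}\,\varphi(d)\Big)^{\varphi(p-1)}.
\]}

The finiteness of $\lambda(\theta)$ is the theorem of Ferrero and Washington
[FW79], whose argument yields a doubly exponential bound. Rosenberg [Ro04] made
the algebraic proof of Sinnott [Si84] quantitative and obtained
$(4p(p-1))^{\varphi(p-1)}$ for $d=1$. Theorem A refines his method, and the
recent note [EA26] sharpens its last step by means of Parseval's identity.
These three results rest on estimating the norm of a sum of about $p$ roots of
unity. With square-root cancellation such an estimate gives about
$p^{\varphi(p-1)/2}$, so the bound for $\log\lambda(\theta)$ keeps the order
$\varphi(p-1)\log p$. For the analogous question on elliptic curves and
newforms, see [GC26] and [NF26].

Here we go back to the fractional parts studied in [FW79] and treat them by the
geometry of numbers. This has two consequences:
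\begin{enumerate}
\item For fixed $d$, the bound for $\log\lambda(\theta)$ drops to the order
$\varphi(p-1)\log\log p$.
\item The density statement behind [FW79] takes an explicit form, which is
optimal up to a factor $20\log^2 4p$ in the distance.
\end{enumerate}

\noindent{\bf Main Theorem.} {\it Let $p\ge5$, and let $\theta$ and $d$ be as
above. Put $D=4$ if $d=1$, and $D=d$ otherwise. Then
\[
\lambda(\theta)<\big(30\,D\log^2 4p\big)^{\varphi(p-1)}.
\]}

For $d=1$ this is smaller than the bound of Theorem A as soon as $p>35000$.
For the field of $p$-th roots of unity it gives:

\begin{theorem}\label{field}
There is an absolute constant $C$ such that for every prime $p\ge5$ the Iwasawa
invariant of the cyclotomic $\Z_p$-extension of $\Q(\zeta_p)$ satisfies
\[
\lambda_p(\Q(\zeta_p))\le\exp\big(C\,\varphi(p-1)\log\log p\big).
\]
\end{theorem}

{\em Remark.} Heuristics of Ferrero and Washington, together with Greenberg's
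conjecture, predict a bound of order $\log p/\log\log p$ (see [An08]). We do not
prove this, nor any bound polynomial in $p$. Those problems remain open.

The density statement is as follows. Let $W\subset\Z_p^\times$ be the group of
$(p-1)$-th roots of unity. We identify $\Q_p/\Z_p$ with
$\Z[1/p]/\Z\subset\R/\Z$, and write $\|\cdot\|$ for the distance to $0$ in
$\R/\Z$.

\begin{theorem}\label{dense}
Let $p\ge5$ and $q=p^k$. Let $(x_\eta)_{\eta\in W}$ be real numbers satisfying
every $\Z$-linear relation that holds among the $\eta\in W$. Then there is an
integer $u$ such that
\[
\Big\|\frac{u\eta}{q}-x_\eta\Big\|<\frac{10\log^2 4p}{q^{1/\varphi(p-1)}}
\qquad\text{for all }\eta\in W.
\]
\end{theorem}

\section{Basic idea}

We want to bound a multiplicity, namely that of the zero of $f(T,\theta)$ modulo
the maximal ideal. If it is at least $p^{k-1}$, then certain sums
\[
S(x)=\sum_{\eta\in W}\eta^jG(\eta x),\qquad 0\ne x\in p^{-k}\Z/\Z,
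\]
all vanish modulo that ideal. Here $G$ is a piecewise linear function on
$\R/\Z$. To get a contradiction, we look for an $x$ such that $\pm x$ lies just
beyond a jump while none of the other points $\eta x$ has reached one.

It is hard to find such an $x$ in the finite group $p^{-k}\Z/\Z$ directly. We
therefore lift the maps $\eta\mapsto\eta x$ to real linear forms on the ring
$\Z[W]$. The lifts form a lattice $\Lambda_k$ in the space of all real linear
forms, and this space does not depend on $k$. In it the required configuration
is easy to write down. The normalized trace takes the values $\pm1$ at $\pm1$,
and has absolute value at most $1/2$ at every other root of unity.

It remains to approximate a multiple of the trace by a point of $\Lambda_k$.
The dual of $\Lambda_k$ is an ideal of $\Z[W]$. If one uses only the length of
its shortest vector, one loses a power of the dimension, and hence a power of
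$p$. But $W$ acts on the ideal by isometries, and irreducibly over $\Q$. So the
ideal has no unusually dense sublattice of any rank. For such lattices the
theorem of Regev and Stephens-Davidowitz [RS24] loses only a logarithm of the
dimension.

\section{Basic notions}

From now on $p\ge5$, $m=p-1$ and $n=\varphi(m)$. We write $\{t\}$ for the
fractional part of $t$.

\subsection{Iwasawa series}

Let $R$ be the ring generated over $\Z_p$ by the values of $\theta$, and let
$\varpi$ be a prime element of $R$. Let $\omega$ be the Teichm\"uller character.
Write
\[
\theta\omega^{-1}=\chi\omega^j
\]
with $\chi$ primitive of conductor $d$. Then $d=1$ or $d\ge3$. Since $\theta$ is
even,
\begin{equation}\label{parity}
(-1)^j=-\chi(-1).
\end{equation}

For $q=p^k$ with $k\ge1$, let $\Gamma_k=(\Z/q\Z)^\times/W$. This is a cyclic
group of order $p^{k-1}$. Let $\gamma(a)$ be the class of $a$ in it. Sending
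$1+T$ to $\gamma(1+dp)$ identifies $R[[T]]/((1+T)^{p^{k-1}}-1)$ with
$R[\Gamma_k]$. By Iwasawa's construction ([Wa97], \S7.2, Proposition 7.6 and
Theorem 7.10), $f(T,\theta)$ lies in $R[[T]]$ and its image in $R[\Gamma_k]$ is
\begin{equation}\label{stick}
\xi_k=-\sum_{a\in(\Z/dq\Z)^\times}\Big\{\frac{a}{dq}\Big\}\,
\chi(a)\,\omega^j(a)\,\gamma(a)^{-1}.
\end{equation}
For $t\in\R/\Z$ and $x\in\Z[1/p]/\Z$ put
\[
G(t)=\sum_{c\bmod d}\chi(c)\Big\{t+\frac cd\Big\},\qquad
S(x)=\sum_{\eta\in W}\eta^jG(\eta x).
\]
We shall evaluate $G$ only at rational $t$, where its values lie in $R[1/p]$.
For $d=1$ we have $G(t)=\{t\}$. The next lemma is a form of the criterion, going
back to Iwasawa, that is used in [FW79].

\begin{lemma}\label{criterion}
If $\lambda(\theta)\ge p^{k-1}$, then $S(x)\in\varpi R$ for every non-zero
$x\in p^{-k}\Z/\Z$.
\end{lemma}

\begin{proof}
After decreasing $k$, we may assume that $x=w/q$ with $q=p^k$ and $p\nmid w$.
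We have $(1+T)^{p^{k-1}}-1\equiv T^{p^{k-1}}\pmod\varpi$. So the hypothesis
says that all coefficients of $\xi_k$ lie in $\varpi R$.

Let us compute the coefficient of $\gamma(dw)^{-1}$. We have
$\gamma(a)=\gamma(dw)$ exactly when $a\equiv dw\eta\pmod q$ for some
$\eta\in W$, and this $\eta$ is unique. Fix $\eta$ and an integer
$y\equiv w\eta\pmod q$. The corresponding classes modulo $dq$ are $a=dy+cq$,
with $c$ running modulo $d$. For them
\[
\omega^j(a)=\omega^j(dw)\,\eta^j,\qquad \chi(a)=\chi(q)\chi(c),\qquad
\Big\{\frac a{dq}\Big\}=\Big\{\frac yq+\frac cd\Big\}.
\]
The classes not prime to $d$ have $\chi(a)=0$. By (\ref{stick}) the coefficient
is $-\omega^j(dw)\chi(q)S(x)$, a unit multiple of $S(x)$.
\end{proof}

\subsection{Euclidean lattices}

For a lattice $L$ in a Euclidean space, $\covol L$ denotes its covolume in its
real span, with $\covol 0=1$. Two sublattices $L,L'$ of a common lattice satisfy
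the classical inequality
\begin{equation}\label{submod}
\covol(L+L')\,\covol(L\cap L')\le\covol L\,\covol L'
\end{equation}
(see [St76], [Gr84]). The main external input is the reverse Minkowski theorem.

\begin{theorem}[{[RS24], Theorem 1.2}]\label{reverse}
Let $L$ be a lattice of rank $n$ in $\R^n$ such that $\covol L'\ge1$ for every
sublattice $L'\subset L$. Put $\tau=10(\log n+2)$. Then
\[
\sum_{y\in L}e^{-\pi\tau^2|y|^2}\le\frac32 .
\]
\end{theorem}

\subsection{The cyclotomic ring}

Let $\cO=\Z[W]\subset\Z_p$. It is the ring of integers of the $m$-th cyclotomic
field $F=\Q(W)$, which has degree $n$. Let $\alpha\mapsto\bar\alpha$ be the
automorphism of $F$ that inverts the elements of $W$. We give
$E=\cO\otimes_\Z\R$ the inner product
\[
\ip\alpha\beta=\frac1n\Tr\nolimits_{F/\Q}(\alpha\bar\beta).
\]
Every $\eta\in W$ is a unit vector, and multiplication by $\eta$ is an isometry.
If $\eta$ has order $e$, then $\ip1\eta=\mu(e)/\varphi(e)$, where $\mu$ is the
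M\"obius function. Hence
\begin{equation}\label{half}
|\ip1\eta|\le\frac12\qquad(\eta\in W,\ \eta\ne\pm1).
\end{equation}

\begin{lemma}\label{disc}
Put $\delta=(\covol\cO)^{1/n}$. Then $\delta^{-2}<3\log4p$.
\end{lemma}

\begin{proof}
In this proof $r$ runs over primes. We have
$(\covol\cO)^2=n^{-n}|\mathrm{disc}\,F|$. The formula for the discriminant
([Wa97], Proposition 2.7) gives
\[
\delta^{-2}=\frac nm\prod_{r\mid m}r^{1/(r-1)}.
\]
Since $m$ is even, $n/m\le1/2$. Put $y=1+\log m$. We use
$\sum_{r\le y}(\log r)/r<\log y$ ([RS62], (3.24)) and
$\sum_r(\log r)/(r(r-1))<0.76$. Separating the primes $r\le y$ from the others,
we get
\[
\sum_{r\mid m}\frac{\log r}{r-1}<\log y+0.76+\frac{\log m}{y-1}=\log y+1.76 .
\]
The lemma follows, because $e^{1.76}<6$ and $y<\log4p$.
\end{proof}

\section{Lattices of Teichm\"uller multiples}

Let $q=p^k$. We define
\[
I_k=\cO\cap q\Z_p,\qquad
\Lambda_k=\{v\in E:\ip v\alpha\in\Z\text{ for all }\alpha\in I_k\}.
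\]
Then $I_k$ is an ideal of $\cO$ with $\cO/I_k=\Z/q\Z$. Therefore
\[
\covol I_k=\Delta^n,\qquad\text{where }\ \Delta=\delta\,q^{1/n}.
\]
For $v\in\Lambda_k$, the homomorphism $\alpha\mapsto\ip v\alpha\bmod\Z$ factors
through $\Z/q\Z$. So $x(v)=\ip v1\bmod\Z$ lies in $q^{-1}\Z/\Z$, and
\begin{equation}\label{lift}
\ip v\eta\equiv\eta\,x(v)\pmod\Z\qquad(\eta\in W).
\end{equation}

The next lemma says that $I_k$ is semistable. Its proof is the usual symmetry
argument in the theory of [St76] and [Gr84].

\begin{lemma}\label{stable}
Every sublattice $L\subset I_k$ satisfies $\covol L\ge\Delta^{\rk L}$.
\end{lemma}

\begin{proof}
Let $c$ be the infimum of $(\covol L)^{1/\rk L}$ over all non-zero sublattices
$L\subset I_k$. The covolume of a sublattice of rank $i$ is the length of a
non-zero vector of the lattice $\bigwedge^iI_k$. So the infimum is positive and
is attained.

If $L$ and $L'$ both attain it, then (\ref{submod}) gives
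\[
\covol(L+L')\le c^{\,\rk L+\rk L'-\rk(L\cap L')}=c^{\,\rk(L+L')}.
\]
Thus $L+L'$ attains it too. So does $\eta L$ for every $\eta\in W$, and hence so
does $J=\sum_{\eta\in W}\eta L$. But $J$ is a non-zero ideal of $\cO$ contained
in $I_k$. It therefore has rank $n$, and $c^n=\covol J\ge\covol I_k=\Delta^n$.
\end{proof}

We now pass from $I_k$ to its dual by the Gaussian method of Banaszczyk [Ba95].

\begin{proposition}\label{cover}
For every $z\in E$ there is a $v\in\Lambda_k$ such that
\[
|\ip{v-z}\eta|<10\,q^{-1/n}\log^24p\qquad\text{for all }\eta\in W.
\]
\end{proposition}

\begin{proof}
Put $\tau=10(\log n+2)$ and $s=\tau/\Delta$. By Lemma \ref{stable},
Theorem \ref{reverse} applies to $\Delta^{-1}I_k$. It gives
\begin{equation}\label{mass}
\sum_{0\ne\alpha\in I_k}e^{-\pi s^2|\alpha|^2}\le\frac12 .
\end{equation}
For $y\in E$, Poisson summation yields
\[
\Theta(y):=\sum_{v\in\Lambda_k}e^{-\pi|v-y|^2/s^2}
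=(s\Delta)^n\sum_{\alpha\in I_k}e^{-\pi s^2|\alpha|^2}e^{2\pi i\ip\alpha y}.
\]
By (\ref{mass}), therefore,
\begin{equation}\label{flat}
\frac12\tau^n\le\Theta(y)\le\frac32\tau^n\qquad\text{for all }y\in E.
\end{equation}

Put $\rho=s\sqrt{(\log4p)/\pi}$, and let $\eta\in W$. If
$\ip{v-z}\eta\ge\rho$, then
\[
|v-z|^2-|v-z-\rho\eta|^2=2\rho\ip{v-z}\eta-\rho^2\ge\rho^2 .
\]
So the points $v$ with this property contribute to $\Theta(z)$ at most
\[
e^{-\pi\rho^2/s^2}\,\Theta(z+\rho\eta)\le\frac1{4p}\cdot\frac32\tau^n .
\]
Summed over the $p-1$ elements $\eta$, these contributions are less than
$\frac38\tau^n$. By (\ref{flat}) they do not exhaust $\Theta(z)$. Hence some
$v\in\Lambda_k$ satisfies $\ip{v-z}\eta<\rho$ for all $\eta\in W$. Since $W=-W$,
it satisfies $|\ip{v-z}\eta|<\rho$ for all $\eta\in W$.

Finally, $n<p/2$ and $e^2/2<4$ give $\tau<10\log4p$. With Lemma \ref{disc} we
obtain
\[
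\rho=\frac{\tau}{\delta\,q^{1/n}}\sqrt{\frac{\log4p}{\pi}}
<10\sqrt{\frac3\pi}\;q^{-1/n}\log^24p ,
\]
and $\sqrt{3/\pi}<1$.
\end{proof}

{\it Proof of Theorem \ref{dense}.}
By hypothesis, $\eta\mapsto x_\eta$ extends to a $\Z$-linear map $\cO\to\R$. So
$x_\eta=\ip z\eta$ for some $z\in E$. Choose $v$ by Proposition \ref{cover},
write $x(v)=u/q$, and apply (\ref{lift}). {\it Q.E.D.}\par\vskip3pt

\begin{lemma}\label{two}
Let $D\ge3$, and suppose that $q=p^k\ge(30D\log^24p)^n$. Then there are
$v,v'\in\Lambda_k$ such that
\[
\frac1D<\ip v1<\frac2D,\qquad 0<\ip{v'}1<\frac1D,
\]
and
\[
|\ip v\eta|<\frac1D,\qquad|\ip{v'}\eta|<\frac1D\qquad
(\eta\in W,\ \eta\ne\pm1).
\]
Moreover, $x(v)\ne0$ and $x(v')\ne0$.
\end{lemma}

\begin{proof}
The error in Proposition \ref{cover} is now less than $1/(3D)$. Apply that
proposition to the multiples $z=4/(3D)$ and $z'=1/(2D)$ of $1\in E$. Then
\[
\frac1D<\ip v1<\frac5{3D},\qquad\frac1{6D}<\ip{v'}1<\frac5{6D}.
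\]
For $\eta\ne\pm1$, (\ref{half}) gives
\[
|\ip v\eta|<\frac2{3D}+\frac1{3D}=\frac1D,\qquad
|\ip{v'}\eta|<\frac1{4D}+\frac1{3D}<\frac1D .
\]
Both $\ip v1$ and $\ip{v'}1$ lie strictly between $0$ and $1$, which proves the
last assertion.
\end{proof}

\section{Proof of the Main Theorem for conductor $p$}

We first fix notation for this section and the next. Put
$Q=(30D\log^24p)^n$, and let $k\ge1$ be the least integer with $p^k\ge Q$. Then
$p^{k-1}<Q$, so it suffices to prove that $\lambda(\theta)<p^{k-1}$. Assume the
contrary. By Lemma \ref{criterion},
\begin{equation}\label{vanish}
S(x)\in\varpi R\qquad\text{for all non-zero }x\in p^{-k}\Z/\Z .
\end{equation}
Let $v$ and $v'$ be given by Lemma \ref{two}.

Suppose now that $d=1$. Then $D=4$ and $G(t)=\{t\}$, and $j$ is odd by
(\ref{parity}). We remove the slope of $G$, and its jump at $0$, by forming
\[
g(t)=2\{t\}-3\{2t\}+\{4t\}
=-2\lfloor t\rfloor+3\lfloor2t\rfloor-\lfloor4t\rfloor .
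\]
This function has period $1$, and
\[
g(t)=\begin{cases}
\phantom{-}1&(-1/2<t<-1/4),\\
\phantom{-}0&(-1/4<t<1/4),\\
-1&(\phantom{-}1/4<t<1/2).
\end{cases}
\]
Put $x=x(v)$. Since $p$ is odd, $x$, $2x$ and $4x$ are all non-zero. By
(\ref{lift}) and Lemma \ref{two},
\[
2S(x)-3S(2x)+S(4x)=\sum_{\eta\in W}\eta^jg(\ip v\eta)=-1+(-1)^j=-2 .
\]
The left side lies in $\varpi R$ by (\ref{vanish}), while $-2$ is a unit of $R$.
This contradiction settles the case $d=1$.

\section{Proof of the Main Theorem for general conductor}

Let $d\ge3$, so that $D=d$. Since $\sum_c\chi(c)=0$, we have
\[
G(t)=B-\sum_{c=1}^{d-1}\chi(c)\Big\lfloor t+\frac cd\Big\rfloor,\qquad
B=\frac1d\sum_{c=1}^{d-1}c\,\chi(c).
\]
For $|t|<1/d$ all the integer parts vanish. For $1/d<t<2/d$ the only non-zero
one is that with $c=d-1$, and it equals $1$. For $-2/d<t<-1/d$ the only non-zero
one is that with $c=1$, and it equals $-1$. Thus
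\[
G(t)=\begin{cases}
B+1&(-2/d<t<-1/d),\\
B&(-1/d<t<1/d),\\
B-\chi(-1)&(\phantom{-}1/d<t<2/d).
\end{cases}
\]
By (\ref{lift}) and Lemma \ref{two},
\[
S(x(v'))=B\sum_{\eta\in W}\eta^j,\qquad
S(x(v))=B\sum_{\eta\in W}\eta^j-\chi(-1)+(-1)^j .
\]
By (\ref{parity}) the difference of these two numbers is $-2\chi(-1)$, a unit of
$R$. But both lie in $\varpi R$ by (\ref{vanish}). This contradiction completes
the proof of the Main Theorem. {\it Q.E.D.}\par\vskip3pt

\section{Application}

The Main Theorem bounds the $p$-rank of the class group in every layer of a
cyclotomic tower at once.

\begin{theorem}\label{rank}
Let $p\ge5$, let $d\ge1$ be prime to $p$, and let $A_k$ be the $p$-part of the
class group of $K_k=\Q(\zeta_{dp^k})$. Then $\lambda_p(K_1)$ and the numbers
$\dim_{\mathbf F_p}A_k/pA_k$, for $k\ge1$, are all less than
\[
\varphi(dp)\,\big(30\max(d,4)\log^24p\big)^{\varphi(p-1)} .
\]
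\end{theorem}

\begin{proof}
Let $X=\varprojlim A_k$, and let $X^\pm$ and $A_k^\pm$ be the eigenspaces of
complex conjugation. The analytic class number formula gives
\[
\lambda^-=\sum_\theta\lambda(\theta),
\]
where $\theta$ runs over the non-trivial even characters of $K_1$ ([Wa97], proof
of Theorem 7.14). There are fewer than $\varphi(dp)/2$ of them, and the
prime-to-$p$ part of each conductor divides $d$. By the Main Theorem,
$2\lambda^-$ is less than the asserted bound.

We have $X^-\cong\Z_p^{\lambda^-}$ ([Wa97], Corollary 13.29). The map $X\to A_k$
is surjective, because the tower is totally ramified above $p$. Hence
$\dim A_k^-/pA_k^-\le\lambda^-$. Since $K_{k+1}/K_k$ is ramified, the reflection
theorem ([Wa97], Theorem 10.11) gives
$\dim A_k^+/pA_k^+\le\dim A_k^-/pA_k^-$. Therefore
$\dim A_k/pA_k\le2\lambda^-$ for all $k$. Passing to the limit, we get
$\lambda_p(K_1)\le\dim X/pX\le2\lambda^-$.
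\end{proof}

Theorem \ref{field} follows from the case $d=1$, since
$\log p=O(\varphi(p-1))$.

\begin{remark}{\rm
\begin{enumerate}
\item
Proposition \ref{cover} is optimal up to the factor $20\log^24p$. Suppose that
it holds with error $\varepsilon$. Then the translates by $\Lambda_k$ of the
body
\[
\{y\in E:|\ip y\eta|<\varepsilon\text{ for all }\eta\in W\}
\]
cover $E$. Keep only the conditions for $\eta=1,\zeta,\ldots,\zeta^{n-1}$, where
$\zeta$ generates $W$. These elements form a basis of $\cO$, so the body has
volume at most $(2\varepsilon/\delta)^n$. Since
$\covol\Lambda_k=q^{-1}\delta^{-n}$, we get $\varepsilon\ge\frac12q^{-1/n}$.
\item
In particular, an argument that needs a lattice point within $1/4$ of every
target requires $q\ge2^{\varphi(p-1)}$. A bound for $\lambda(\theta)$ that is
subexponential in $\varphi(p-1)$ will need a different idea.
\item
We have not tried to optimize the constant $30$ or the power of the logarithm.
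Sharper covering estimates for lattices whose duals have no dense sublattice
appear in [LRR26], and could be used in place of Theorem \ref{reverse}.
\end{enumerate}}
\end{remark}

\end{document}
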